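\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{examp}{Example}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\Om{\Omega}
\def\p{\partial}
\def\g{\gamma}
\def\s{\sigma}
\def\vp{\varphi}
\def\E{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\di{\,\mathrm{d}}
\def\Odr{\mathcal{O}}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\xx{\bar{x}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Thin planar domains beyond all orders]
{Borel summation and the exponentially small tail of Dirichlet eigenvalue
expansions on thin planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 35J05, 40G10}

\begin{document}

\begin{abstract}
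When a planar domain is compressed by a factor $\e$ in one direction, each
Dirichlet eigenvalue has an asymptotic series in $\e$ which depends only on the
boundary near the widest point. We determine how this series is related to the
eigenvalue when the boundary is piecewise analytic. If both ends of the domain are
corners, the series is Borel summable and its sum is exactly the eigenvalue. If
one of the ends is round, there is an additional negative tail term, of order
$\e^{-m-1/2}\E^{-\ell/\e}$ for the $m$-th eigenvalue, and we compute both $\ell$
and the constant. This answers a question of Borisov and Freitas.
\end{abstract}

\maketitle

\section{Introduction}

Very few planar domains have Dirichlet eigenvalues which can be written down, and
thin domains are one of the few settings where explicit information is available
without separation of variables. Borisov and Freitas~\cite{BF} showed that if a
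domain is compressed vertically by a factor $\e$, its eigenvalues have complete
asymptotic expansions whose coefficients are computable from the Taylor series of
the boundary at the point of maximal width. They observed that such a local
series must in general miss a \emph{tail}, smaller than every power of $\e$. They
asked what this tail is, and when the series does give the eigenvalue.
In~\cite{BF2} they conjectured that there is no tail if the boundary is analytic.

In this paper we answer both questions for piecewise analytic domains with a
non-degenerate widest point. The answer is decided by the two ends of the domain.
If both are corners, there is no tail: the Borel sum of the series is the
eigenvalue itself, see Theorem~\ref{th1}. This is an exact formula for the
eigenvalues of an infinite-dimensional family of domains, and it can be rewritten
as an absolutely convergent series. If one of the ends is smooth and curved, there
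is always a tail, and Theorem~\ref{th2} gives it explicitly.

Take, for instance, the ellipse with semi-axes $1/2$ and $\e/2$. The series
of~\cite{BF} for its first eigenvalue starts with
$\pi^2\e^{-2}+2\pi\e^{-1}+3$, and the corresponding Borel transform is
$B(\zeta)=2\pi+3\zeta+\cdots$. We find that $B$ is analytic along $[0,2\pi)$ and
that, for any $T\in(\pi,2\pi)$,
\begin{equation}\label{ellipse}
\lambda_1(\e)=\frac{\pi^2}{\e^2}+\frac1{\e^2}\int_0^T\E^{-\zeta/\e}B(\zeta)\di\zeta
-\frac{8\sqrt2\,\pi}{\E}\,\e^{-3/2}\E^{-\pi/\e}\big(1+\Odr(\e)\big).
\end{equation}
Changing $T$ alters the integral by much less than the last term. The tail is thus
a well-defined quantity, and not an artefact of the way the series is truncated.

The mechanism is the following. Just inside a round end there is a distinguished
point, which for an ellipse is the focus. A conformal map branched at this point
unfolds the domain into a regular thin strip containing a second copy of the
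widest point. The tail comes from tunnelling between the two copies. The Borel
transform, in contrast, does not see the end at all, and can be continued until
the tunnelling path has had time to reach the second copy and return. A corner
lies at infinite tunnelling distance and produces neither effect.

Two-term asymptotics under weaker assumptions than in~\cite{BF} are due to
Friedlander and Solomyak~\cite{FS}, who also proved exponential upper bounds for
the bands of thin periodic strips~\cite{FS2}. For ellipses the variables separate,
and \eqref{ellipse} corresponds to the classical splitting of the Mathieu
characteristic values \cite[\S28.8]{DLMF}. Our unfolding is modelled on that case.
The other tools come from the theory of Schr\"odinger operators. Borel summability
of eigenvalue expansions goes back to Graffi, Grecchi and Simon~\cite{GGS}, and
factorial bounds for analytic perturbations of the harmonic oscillator are proved
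in~\cite{Ga}. We use complex deformations as in~\cite{AC,Hu}, a Grushin
problem~\cite{SZ}, formal norms in the spirit of~\cite{BK}, and the Cauchy--Heine
argument of Ramis and Sibuya, see~\cite{Ba}. The weighted estimate and the
interaction formula follow Helffer and Sj\"ostrand~\cite{HS}; see~\cite{Ma} for the
Born--Oppenheimer setting. Apart from the spectrum of the complex harmonic
oscillator, what we need from these methods is proved below.

The results are stated in Section~\ref{sec2}. Section~\ref{sec3} contains the proof
of Theorem~\ref{th1}: we unfold the domain, continue the eigenvalue to complex
$\e$, estimate the formal series, and then sum it. The tail is computed in
Section~\ref{sec4}, and Section~\ref{sec5} is devoted to examples.

\section{Statement of results}\label{sec2}

Let $h_\pm\in C[0,1]$ be real-analytic in $(0,1)$, and suppose that
$H:=h_++h_-$ is positive in $(0,1)$ and vanishes at $0$ and $1$. We put
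\[
\Om_\e:=\{(x,y):\ 0<x<1,\ -\e h_-(x)<y<\e h_+(x)\}.
\]
We assume that $H$ has a unique point of global maximum $\xx$ and that
$H_2:=H''(\xx)<0$, and we write $H_0:=H(\xx)$. Neither convexity nor symmetry is
required. Each end $x=i$, $i\in\{0,1\}$, is supposed to be of one of two types.
It is a \emph{corner} if $h_\pm$ are analytic at $i$ and $H'(i)\neq0$. It is
\emph{round} if near $(i,h_+(i))$ the boundary of $\Om_1$ is a regular analytic
curve with non-zero curvature. Every analytic domain with positively curved
boundary satisfies these assumptions, with two round ends.

Let $I_0:=(0,\xx)$, $I_1:=(\xx,1)$, and
\begin{gather*}
p(x):=\pi\left(\frac1{H^2(x)}-\frac1{H_0^2}\right)^{1/2},\qquad
\theta:=\frac{\pi(-H_2)^{1/2}}{H_0^{3/2}},\\
\ell_i:=2\int_{I_i}p\di x,\qquad \ell:=\min\{\ell_0,\ell_1\},\qquad
K_i:=|I_i|\exp\int_{I_i}\left(\frac{\theta}{p(x)}-\frac1{|x-\xx|}\right)\di x.
\end{gather*}
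The last integral converges because $p(x)=\theta|x-\xx|(1+\Odr(x-\xx))$. The
number $\ell_i$ is finite at a round end and infinite at a corner.

Fix $m\geqslant1$, and let $\lambda_m(\e)$ be the $m$-th eigenvalue of the
Dirichlet Laplacian in $\Om_\e$. The expansion of \cite{BF,BF2} has the form
\begin{equation}\label{series}
\e^2\lambda_m(\e)\sim\sum_{j=0}^\infty a_j\e^j,\qquad
a_0=\frac{\pi^2}{H_0^2},\quad a_1=(2m-1)\theta.
\end{equation}
It is written there in powers of $\e^{1/2}$. We derive it anew below, and only
integer powers occur. Its Borel transform is
\[
B(\zeta):=\sum_{j=0}^\infty\frac{a_{j+1}}{j!}\,\zeta^j.
\]

\begin{theorem}\label{th1}
The series $B$ converges near zero and extends holomorphically to a neighbourhood
of $[0,2\ell)$. If both ends are corners, then $B$ is holomorphic and of at most
exponential growth in a half-strip $\{\RE\zeta>-c,\ |\IM\zeta|<c\}$, and there is
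$\e_0>0$ such that
\begin{equation}\label{exact}
\lambda_m(\e)=\frac{a_0}{\e^2}+\frac1{\e^2}\int_0^\infty\E^{-\zeta/\e}B(\zeta)\di\zeta,
\qquad 0<\e<\e_0.
\end{equation}
\end{theorem}

The analytic continuation in \eqref{exact} can be avoided. Let $c(j,k)$ be the
unsigned Stirling numbers of the first kind.

\begin{cor}\label{cor1}
Suppose both ends are corners. For every sufficiently small $d>0$ and all
$\e\in(0,d)$ the eigenvalue is given by the absolutely convergent series
\[
\lambda_m(\e)=\frac{a_0}{\e^2}+\sum_{j=0}^\infty
\frac{\e^{j-1}}{(d+\e)(d+2\e)\cdots(d+j\e)}\sum_{k=0}^j c(j,k)\,d^k a_{k+1}.
\]
\end{cor}

Our second theorem covers all the remaining domains.

\begin{theorem}\label{th2}
Suppose at least one end is round. There exist numbers $b_j$ such that for every
$T\in(\ell,2\ell)$ and every $N\geqslant1$, as $\e\to+0$,
\begin{equation}\label{tail}
\lambda_m(\e)=\frac{a_0}{\e^2}+\frac1{\e^2}\int_0^T\E^{-\zeta/\e}B(\zeta)\di\zeta
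-\frac{\E^{-\ell/\e}}{\e^{m+1/2}}\Bigg(\sum_{j=0}^{N-1}b_j\e^j+\Odr(\e^N)\Bigg).
\end{equation}
The leading coefficient is
\begin{equation}\label{b0}
b_0=\frac{2^m\theta^{m+1/2}}{\sqrt\pi\,(m-1)!}\sum_{i:\ \ell_i=\ell}K_i^{2m-1}>0.
\end{equation}
\end{theorem}

If $B$ extends along $[0,\infty)$ with at most exponential growth, the integral
over $(T,\infty)$ is $\Odr(\E^{-T/\e})$ and cannot compensate for the last term
in \eqref{tail}. The sum of a convergent series is also its Borel sum. The two
theorems therefore give the following dichotomy.

\begin{cor}
The function $\e^2\lambda_m(\e)$ is, for small $\e$, the Borel sum of
\eqref{series} if and only if both ends are corners. If one end is round, this
function is not analytic at $\e=0$.
\end{cor}

Thus the conjecture of \cite{BF2} fails for analytic domains of positive
curvature, even if convergence is weakened to Borel summability. In this weakened
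form it holds for domains with two corners.

Let us also say what is not proved here. The constants, including $\e_0$, depend on
$m$ and on the domain. Since $\lambda_1(\e)$ is simple, it is real-analytic on
$(0,\infty)$, so \eqref{exact} determines the first eigenvalue of the uncompressed
domain $\Om_1$ by analytic continuation. We do not know whether the integral
itself converges at $\e=1$. For round ends we make no claim about $B$ at or beyond
$2\ell$.

\section{Proof of Theorem~\ref{th1}}\label{sec3}

Throughout, $n:=m-1$, the letters $c$, $C$ denote positive constants independent of
$\e$, and $\|\cdot\|$ is the $L_2$-norm.

We first transform the problem to a strip. Let $x(s)$ solve $x'=H(x)$,
$x(0)=\xx$. It maps $(s_0,s_1)$ onto $(0,1)$, where
$s_i:=\int_{\xx}^i\mathrm{d}x/H$ is finite exactly when the end is round. The point
of the next lemma is that, in suitable coordinates, the equation continues
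regularly beyond a finite $s_i$.

\begin{lemma}\label{lm1}
There exist functions $\beta(s,\eta,\e)$ and
$Q(s,\eta,\e)=Q_0(s)+\e^2Q_1(s,\eta,\e)$, real for real arguments, and end-points
$s_i(\e)$ with the following properties.

{\rm(a)} For each compact $J\subset\R$ the functions $\beta$, $Q_0$, $Q_1$ are
holomorphic near $J\times[0,1]\times\{0\}$. We have $Q_0(s)=H^2(x(s))$ on
$(s_0,s_1)$. For small real $\e$ these functions are uniformly bounded on
$\Sigma:=(s_0(\e),s_1(\e))\times(0,1)$.

{\rm(b)} At a corner $s_i(\e)=s_i$. At a round end $s_i(\e)=s_i+\Odr(\e^2)$ is
analytic in $\e$, and $\beta$, $Q$ are invariant under
$\iota_i(s,\eta):=(2s_i(\e)-s,1-\eta)$.

{\rm(c)} Let $\V_\Om$ consist of the functions in $H^1(\Sigma)$ which vanish for
$\eta=0,1$ and have an $\iota_i$-invariant trace at each finite end. For small
$\e>0$ a change of variables identifies $H_0^1(\Om_\e)$ with $\V_\Om$, and
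\[
\e\int_{\Om_\e}\Big(\nabla u\cdot\nabla v-\frac{\mu}{\e^2}uv\Big)\di x\di y
=\int_\Sigma\big(\e^2Du\,Dv+u_\eta v_\eta-\mu Quv\big)\di s\di\eta,
\]
where $D:=\p_s-\beta\p_\eta$.

{\rm(d)} If both ends are corners, $\beta$ and $Q$ are independent of $\e$. They are
bounded and holomorphic for $s$ in $\{|\IM s|<c\}\cup\{|\RE s|>C\}$, and
$Q=\Odr(\E^{-c|\RE s|})$ there.
\end{lemma}

\begin{proof}
Suppose first that there is a round end. Reflecting if necessary, we may assume it
is $x=0$. If the other end is round, let $X(t):=(1-\cos t)/2$, $t_*:=\pi$;
otherwise let $X(t):=t^2$, $t_*:=1$. Put $Y(\pm t):=\pm h_\pm(X(t))$ for
$0\leqslant t\leqslant t_*$. Near a round end $t$ is a regular analytic parameter on
the boundary. Hence $Y$ is analytic on $[-t_*,t_*]$, it is analytic and
$2\pi$-periodic in the first case, and $Y'\ne0$ at the round ends. The boundary of
$\Om_\e\subset\mathbb C$ is the curve $Z(t,\e):=X(t)+\iu\e Y(t)$.

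For small complex $\e$ the function $Z(\cdot,\e)$ has one non-degenerate critical
point near each critical point of $X$. Let $Z_0(\e)$ be the critical value close
to $0$. In the first case let $Z_0(\e)+Z_1(\e)$ be the critical value close to $1$,
and in the second let $Z_1:=1$. There is a unique holomorphic function
$W(t,\e)=t+\Odr(\e)$ such that
\begin{equation}\label{morse}
Z(t,\e)=Z_0(\e)+Z_1(\e)X(W(t,\e)).
\end{equation}
Indeed, away from the critical points this is the implicit function theorem. Near
one of them we subtract the critical value from both sides and take holomorphic
square roots. In the first case $W-t$ is $2\pi$-periodic. By uniqueness, for real
$t$ and $\e$, complex conjugation of $W$, $Z_0$, $Z_1$ amounts to changing the sign
of $\e$.

The equations
\[
\xi=\tfrac12\big(W(t,\e)+W(t,-\e)\big),\qquad
\e r_+(\xi,\e)=\tfrac1{2\iu}\big(W(t,\e)-W(t,-\e)\big)
\]
define a holomorphic function $r_+$ which is even in $\e$. Let
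$r_-(\xi,\e):=r_+(-\xi,\e)$ and $R:=r_++r_-$. Differentiating \eqref{morse} at
$\e=0$, we see that $Y-X'r_+(\cdot,0)$ is an affine function of $X$, and hence is
even. Therefore
\[
R(\xi,0)=\frac{Y(\xi)-Y(-\xi)}{X'(\xi)}=\frac{H(X(\xi))}{|X'(\xi)|}.
\]
This function is positive, \emph{also at the round ends}, except for simple zeros
at $\xi=\pm1$ in the second case.

Under the map $w\mapsto Z_0+Z_1X(w)$ the preimage of $\p\Om_\e$ consists of the
curves $\pm W(\cdot,\e)$, that is, of the graphs $\IM w=\pm\e r_\pm(\RE w,\e)$.
They are disjoint in the first case. In the second they meet only at their
end-points, which are the two preimages of the corner. The map is proper (on
$\mathbb C/2\pi\mathbb Z$ in the first case), so the preimage of $\Om_\e$ is the
region between the graphs. Its part lying over $0\leqslant\RE w\leqslant\pi$,
respectively $\RE w\geqslant0$, is mapped onto $\Om_\e$ one-to-one, except that
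each vertical end segment is folded at its midpoint.

If both ends are corners, we simply take $X(w):=w$, $Z_0:=0$, $Z_1:=1$,
$r_\pm:=h_\pm$ and $R:=H$.

In all cases we now introduce $(s,\eta)$ by
\[
w=\xi+\iu\e(\eta R-r_-),\qquad \frac{\mathrm d\xi}{\mathrm ds}=R(\xi,\e),\qquad
\xi|_{s=0}=\bar\xi,
\]
where $\bar\xi$ is the least positive solution of $X(\bar\xi)=\xx$. The conformal
invariance of the Dirichlet integral gives the identity in (c), with
\[
\beta=\eta\,\p_\xi r_+-(1-\eta)\,\p_\xi r_-,\qquad
Q=R^2\prod_\pm Z_1(\pm\e)\,X'\big(\xi\pm\iu\e(\eta R-r_-)\big).
\]
The spaces in (c) correspond to each other because the Dirichlet integral is an
equivalent norm on both, and functions vanishing near the branch points and the
corners are dense in both.

The function $Q$ is even in $\e$, and equals $H^2(X(\xi))$ at $\e=0$. The maps
$\iota_0$ and $\iota_1$ are $w\mapsto-w$ and $w\mapsto2\pi-w$. At a corner
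$\xi(s,\e)$ tends exponentially to a simple zero of $R=R(\cdot,0)+\Odr(\e^2)$, so
$\xi(s,\e)-\xi(s,0)=\Odr(\e^2)$ uniformly on $\Sigma$. This proves (a) and (b).
Finally, a holomorphic vector field is linearizable at a simple zero. Hence, for two
corners, $x(s)$ is a holomorphic function of $\E^{H'(i)s}$ near the end $i$, which
gives (d).
\end{proof}

We denote $V(s):=\pi^2-a_0Q_0(s)$ and $\kappa:=\theta H_0^2$, so that
$V(s)=\kappa^2s^2+\Odr(s^3)$. Since $V$ is even about each finite $s_i$, it is
positive on $(2s_0,2s_1)\setminus\{0\}$. On $(2s_0,2s_1)$ we define an analytic
function $\vp$ by $\vp(0)=0$, $\vp'=\operatorname{sgn}(s)\sqrt V$. Then
$|\vp'|=Hp$ on $(s_0,s_1)$, and at a round end
\begin{equation}\label{phi}
\vp(s)+\vp(2s_i-s)=2\vp(s_i)=\ell_i\qquad\text{for $s$ between $0$ and $2s_i$}.
\end{equation}
For both types of end, $\vp(s)\to\ell_i$ as $s\to2s_i$.

Next we allow $\e=h\E^{\iu\alpha}$, $h>0$, to be complex, and we let $s$ run along a
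curve. By a \emph{contour} we mean a map $\g$ from an interval $J$, containing $0$
in its interior, into a region where the coefficients are holomorphic and bounded.
We require that $\g(0)=0$, that $|\g'-1|\leqslant1/10$, and that $\g'$ be Lipschitz.
On $\V:=H_0^1(J\times(0,1))$ we consider the symmetric bilinear form
\[
A(\nu)[u,v]:=\frac1\e\int_{J\times(0,1)}
\big(\e^2Du\,Dv+u_\eta v_\eta-(a_0+\e\nu)Quv\big)\g'\di\s\di\eta,
\]
where $s=\g(\s)$ and $D=(\g')^{-1}\p_\s-\beta\p_\eta$. We regard it also as an
operator from $\V$ to its dual. We call $\g$ \emph{admissible} for $\alpha$ if
\begin{equation}\label{adm}
\RE(\E^{-\iu\alpha}\g')\geqslant c,\qquad
\RE\big(\E^{-\iu\alpha}\g'V(\g)\big)\geqslant c\rho^2,\qquad
\rho(\s):=\min\{|\s|,1\}.
\end{equation}
The \emph{original problem} is the case $\alpha=0$, $\g(\s)=\s$,
$J=(s_0(\e),s_1(\e))$, with $\V$ replaced by $\V_\Om$. It satisfies \eqref{adm}.

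Let $\Theta(\eta):=\sqrt2\sin\pi\eta$, let $u^\perp$ be the part of $u$ orthogonal
to $\Theta$ in $L_2(0,1)$, and let
\[
\|u\|_h^2:=h\|u_\s\|^2+h^{-1}\|\p_\eta u^\perp\|^2+h^{-1}\|\rho u\|^2+\|u\|^2.
\]
The dual norm is denoted by $\|\cdot\|_*$.

\begin{lemma}\label{lm2}
Consider an admissible contour or the original problem, and let $h$ be small.

{\rm(a)} The disk $|\nu-a_1|\leqslant\theta$ contains exactly one point $\nu_\g$ at
which $A(\nu)$ is not invertible. The kernel there is one-dimensional, and
$\nu_\g\to a_1$ as $h\to0$. For a contour, $\nu_\g$ depends holomorphically on $\e$
and on holomorphic perturbations of $\g$.

{\rm(b)} Let $\nu$ lie in this disk and let $0\ne y\in\V$ satisfy
$\|A(\nu)y\|_*\leqslant\delta\|y\|_h$ with $\delta$ small enough. Then the distance
from $y$ to $\ker A(\nu_\g)$ in the norm $\|\cdot\|_h$ is at most
$C\delta\|y\|_h$, we have $|\nu_\g-\nu|\leqslant C\delta$, and
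\begin{equation}\label{ray}
\nu_\g-\nu=\frac{A(\nu)[y,y]}{\int Qy^2\g'}+\Odr(\delta^2),\qquad
\Big|\int Qy^2\g'\Big|\geqslant c\|y\|_h^2.
\end{equation}
All bounds are uniform over families of $\g$ and $\alpha$ for which the assumptions
hold uniformly.
\end{lemma}

\begin{proof}
Up to an error $\Odr(h^{1/2})\|u\|_h\|v\|_h$, the form $A(\nu)[u,v]$ equals
\[
\int\Big(\frac{\e}{\g'}u_\s v_\s+\frac{\g'}{\e}(u_\eta v_\eta-\pi^2uv)
+\frac{\g'V(\g)}{\e}uv-\nu\g'Q_0(\g)uv\Big)\di\s\di\eta.
\]
It is therefore uniformly bounded in $\|\cdot\|_h$. We have
$\int_0^1(|u_\eta|^2-\pi^2|u|^2)\di\eta\geqslant\frac34\int_0^1|\p_\eta u^\perp|^2\di\eta$,
and $h^{-1}\rho^2$ is large when $|\s|/\sqrt h$ is large. Hence \eqref{adm} yields
\begin{equation}\label{gard}
\RE A(\nu)[u,\bar u]\geqslant c\|u\|_h^2-C\|u\|^2_{L_2(|\s|<C\sqrt h)}.
\end{equation}
In particular, $A(\nu)$ is Fredholm of index zero.

Put $\g_0:=\g'(0)$ and $\omega:=\E^{-\iu\alpha}\g_0^2$. By \eqref{adm}, both
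$\E^{-\iu\alpha}\g_0$ and $\E^{-\iu\alpha}\g_0^3$ have real part bounded below by a
positive constant, and hence so has $\omega$. The operator
$M:=-\omega^{-1}\p_t^2+\kappa^2\omega t^2$ in $L_2(\R)$ has precisely the eigenvalues
$(2j+1)\kappa$, $j\geqslant0$, and they are simple, see~\cite{Da}. The eigenfunction
for $(2n+1)\kappa=a_1H_0^2$ is
$\psi(t)=P_n(\omega^{1/2}t)\E^{-\kappa\omega t^2/2}$, where $P_n$ is the monic
Hermite polynomial for the weight $\E^{-\kappa t^2}$. Rotating the line of
integration gives
\begin{equation}\label{herm}
\int_\R\psi^2\di t=\omega^{-1/2}\,n!\,(2\kappa)^{-n}\sqrt{\pi/\kappa}\ne0.
\end{equation}
Let $\psi_h:=h^{-1/4}\psi(\s/\sqrt h)\Theta(\eta)$, and define on
$\V\times\mathbb C$ the operator
\[
\mathcal A(\nu)(u,b):=\Big(A(\nu)u+b\psi_h,\ \int u\psi_h\Big).
\]

Suppose that $h\to0$ along a sequence on which $\nu$, $\g_0$, $\omega$ converge,
that $\|u_h\|_h+|b_h|$ is bounded, and that
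$\mathcal A(\nu)(u_h,b_h)\to(0,d)$. Then $\|u_h^\perp\|\to0$. The functions
$f_h(t):=h^{1/4}\int_0^1u_h(\sqrt h\,t,\eta)\Theta\di\eta$ are locally bounded in
$H^1$, and $\int\min\{t^2,h^{-1}\}|f_h|^2\di t$ is bounded. So along a subsequence
$b_h\to b$, and $f_h\to f$ strongly in $L_2(\R)$ and weakly in $H^1_{loc}$, where
$f',tf\in L_2(\R)$. Testing with $h^{-1/4}v(\s/\sqrt h)\Theta$,
$v\in C_0^\infty(\R)$, we obtain
\[
\g_0(M-\nu H_0^2)f+b\psi=0,\qquad \int f\psi=d.
\]
Multiplying the equation by $\psi$ and integrating determines $b$. It follows that
the only solution is
\begin{equation}\label{lim}
f=\frac{d\,\psi}{\int\psi^2},\qquad
b=\frac{d\,\g_0H_0^2(\nu-a_1)}{\int\psi^2}.
\end{equation}
If $d=0$, then $b_h\to0$, $\|u_h\|\to0$ and, by \eqref{gard}, $\|u_h\|_h\to0$. Thus
$\mathcal A(\nu)$ is uniformly bounded below for small $h$. Having index zero, it
is uniformly invertible.

Let $(u_\nu,E(\nu)):=\mathcal A(\nu)^{-1}(0,1)$. The operator $A(\nu)$ has a kernel
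exactly when $E(\nu)=0$, and the kernel is then spanned by $u_\nu$. By \eqref{lim}
with $d=1$, we have $E(\nu)=\g_0H_0^2(\nu-a_1)/\int\psi^2+o(1)$ uniformly in the
disk. By Rouch\'e's theorem $E$ has exactly one zero $\nu_\g$, which is simple, and
$|E(\nu)|\geqslant c|\nu-\nu_\g|$. Holomorphic dependence on parameters follows
from the implicit function theorem, with $\psi_h$ kept fixed. This proves (a).

In (b) let $\|y\|_h=1$ and $d:=\int y\psi_h$. Since
$\mathcal A(\nu)(y,0)=(A(\nu)y,d)$, we have $(y,0)=d(u_\nu,E(\nu))+\Odr(\delta)$.
Hence $|d|\geqslant c$ and $|\nu-\nu_\g|\leqslant C\delta$. It follows that
$\|A(\nu_\g)y\|_*\leqslant C\delta$, and the same argument gives
$y=du_{\nu_\g}+z$ with $\|z\|_h\leqslant C\delta$. By the symmetry of the form,
\[
A(\nu)[y,y]-(\nu_\g-\nu)\int Qy^2\g'=A(\nu_\g)[y,y]=A(\nu_\g)[z,z]=\Odr(\delta^2).
\]
Finally, $\int Qu_{\nu_\g}^2\g'=\g_0H_0^2/\int\psi^2+o(1)$ by \eqref{lim}. This
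proves \eqref{ray}.
\end{proof}

We write $\mu_\g(\e):=a_0+\e\nu_\g$. For the original problem this number is
$\e^2\lambda_m(\e)$. Indeed, the Poincar\'e inequality on vertical segments shows
that every eigenvalue has $\nu\geqslant0$. The disks of Lemma~\ref{lm2} for the
indices $1,\dots,m$ cover $[0,2m\theta]$, and each contains one simple eigenvalue,
close to its centre.

We now construct the formal series. The equation associated with $A(\nu)$ is
$-\e^2D'Du-u_{\eta\eta}-\mu Qu=0$, where $D'u:=u_s-(\beta u)_\eta$ and
$\mu=a_0+\e\nu$. For $u=\E^{-\vp/\e}F$ it becomes
\begin{equation}\label{wkb}
(-\p_\eta^2-\pi^2)F+\e(\mathcal L-\vp'S)F-\e^2(\p_s^2+\mathcal R)F=0,
\end{equation}
where
\begin{gather*}
\mathcal L:=2\vp'\p_s+\vp''-\nu Q_0,\qquad S:=2\beta\p_\eta+\beta_\eta,\\
\mathcal R:=-S\p_s-\beta_s\p_\eta+\p_\eta\beta^2\p_\eta+\mu Q_1.
\end{gather*}

\begin{lemma}\label{lm3}
Equation \eqref{wkb} has a formal solution $\mu=\sum a_j\e^j$,
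$F=\sum F_j(s,\eta)\e^j$, with $a_0$, $a_1$ as in \eqref{series}. The $F_j$ are
analytic in $s\in(2s_0,2s_1)$ with values in $H^2(0,1)\cap H_0^1(0,1)$. They are
holomorphic in a fixed disk $|s|\leqslant c$, and there
\begin{equation}\label{gev}
|a_j|+\|F_j(s,\cdot)\|_{H^2(0,1)}\leqslant C^{j+1}j!.
\end{equation}
The series $F$ contains only monomials $\e^js^k$ with $2j+k\geqslant n$, and those
with $2j+k=n$ add up to $\e^{n/2}P_n(s/\sqrt\e)\Theta$. Moreover, $F_0=f_0(s)\Theta$,
where
\begin{equation}\label{transp}
2\vp'f_0'+(\vp''-a_1Q_0)f_0=0,\qquad f_0(s)=s^n+\Odr(s^{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=f\Theta+\e G$ with $G=G^\perp$, and let $(\cdot,\cdot)$ be the product in
$L_2(0,1)$. Since $(S\Theta,\Theta)=\int_0^1(\beta\Theta^2)_\eta\di\eta=0$,
equation \eqref{wkb} is equivalent to the system
\begin{align}
(-\p_\eta^2-\pi^2)G&=(\vp'SF+\e\mathcal RF)^\perp-\e\mathcal LG+\e^2\p_s^2G,
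\label{eqG}\\
\mathcal Lf&=\e f''+\e\vp'(SG,\Theta)+\e(\mathcal RF,\Theta).\label{eqf}
\end{align}

Let $q>0$ be small and let $(a)_j:=a(a+1)\cdots(a+j-1)$. Denote by $\X$ the space of
formal series $U=\sum_{2j+k\geqslant n}U_{jk}\e^js^k$, with coefficients in a Banach
space, for which
\[
\|U\|_\X:=\sum_{j,k}|U_{jk}|\,\frac{q^{3j+k-n}}{(1+k/2)_j}<\infty.
\]
The space $\X_1$ is defined in the same way with an extra factor $k+1$. For a
scalar series $\delta=\sum\delta_j\e^j$ we put $|\delta|:=\|\delta s^n\|_\X$.

Multiplication by $\e^js^k$ has norm at most $q^{3j+k}$ in $\X$. Hence
multiplication by a convergent power series in $(s,\e)$ has norm $\Odr(1)$ as
$q\to0$, and norm $\Odr(q)$ if the series vanishes at the origin. Comparing the
weights of monomials, we also get
\begin{equation}\label{norms}
\begin{gathered}
\|\e\p_sU\|_\X\leqslant2q^2\|U\|_\X,\qquad
\|\e\p_s^2U\|_\X\leqslant2q\|U\|_{\X_1},\\
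\|s\p_sU\|_\X\leqslant\|U\|_{\X_1},\qquad
\|\delta U\|_\X\leqslant|\delta|\,\|U\|_\X.
\end{gathered}
\end{equation}
The first two bounds follow from
$(\frac{k+1}2)_{j+1}\geqslant\frac{k+1}2(1+\frac k2)_j$ and
$(\frac k2)_{j+1}=\frac k2(1+\frac k2)_j$. The last follows from
$(1+\frac k2)_{j+l}\geqslant(1+\frac k2)_j(1+\frac n2)_l$, which holds because
$2j+k\geqslant n$.

We seek $\nu=a_1+\delta$, $f=s^n+\tilde f$ and $G$. Here $\tilde f\in\X_1$ has no
terms with $k=n$, and $G\in\X$ has coefficients in $H^2\cap H^1_0$ orthogonal to
$\Theta$. With certain convergent series $c_l(s)$,
\[
\mathcal L=2\kappa(s\p_s-n)-H_0^2\delta+s\big(c_1s\p_s+c_2+c_3\delta\big).
\]
Thus \eqref{eqG}, \eqref{eqf} take the form
\[
(-\p_\eta^2-\pi^2)G=\mathcal N_1,\qquad
2\kappa(s\p_s-n)\tilde f-H_0^2\delta s^n=H_0^2\delta\tilde f+\mathcal N_2.
\]
By \eqref{norms}, on the unit ball of the triples $(\tilde f,G,\delta)$ the maps
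$\mathcal N_1$, $\mathcal N_2$ have norms and Lipschitz constants $\Odr(q)$ in $\X$,
the coefficients of $\mathcal N_1$ being measured in $L_2(0,1)$. The linear
operator on the left has an inverse bounded independently of $q$: the terms with
$k=n$ of the second equation determine $\delta$, and the others determine
$\tilde f$. For small $q$ the contraction principle gives a solution in a ball of
radius $Cq$. Since $(1+k/2)_j\leqslant2^{j+k/2+1}j!$, we obtain \eqref{gev} for
$|s|\leqslant q/2$.

The coefficient of $\e^0s^n$ in \eqref{eqf} gives $\delta_0=0$. The terms of $f$
with $2j+k=n$ then solve Hermite's equation $2\kappa(s\p_s-n)f=\e f''$, and the
terms with $j=0$ solve \eqref{transp}. Finally, at each order in $\e$, \eqref{eqf}
is a linear first order equation with leading coefficient $2\vp'$, which does not
vanish for $s\ne0$, while \eqref{eqG} is solved by inverting $-\p_\eta^2-\pi^2$.
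This extends the $F_j$, one after another, to $(2s_0,2s_1)$.
\end{proof}

\begin{lemma}\label{lm4}
In the setting of Lemma~\ref{lm2}, for all $N\geqslant 1$,
\begin{equation}\label{gevas}
\Big|\mu_\g(\e)-\sum_{j<N}a_j\e^j\Big|\leqslant C^{N+1}N!\,|\e|^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $F^N:=\sum_{j\leqslant N}F_j\e^j$ and
$\nu^N:=\sum_{1\leqslant j\leqslant N}a_j\e^{j-1}$, and substitute these into the
left hand side of \eqref{wkb}. By \eqref{gev}, for $s$ in a small disk the result
is bounded uniformly in $N$ for $|\e|\leqslant c/N$. It is holomorphic in $\e$ and
vanishes to order $N+1$ at zero. By the Schwarz lemma it is $\Odr((Nh/c)^{N+1})$.
We choose $N=N_h:=\lfloor c/(3h)\rfloor$, which makes it exponentially small in
$1/h$.

Since $\RE\omega\geqslant c$, we have $\RE(\vp(\g)/\e)\geqslant c\s^2/h$ near
$\s=0$. Let $y$ be $\E^{-\vp(\g)/\e}F^N(\g,\eta)$ multiplied by a fixed cut-off
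function which is supported in that neighbourhood and equals one near zero. Then
$\|A(\nu^N)y\|_*\leqslant C\E^{-c/h}$. For $|\s|\leqslant\sqrt h$ we have
$F^N=\e^{n/2}P_n(\g/\sqrt\e)\Theta+\Odr(h^{(n+1)/2})$, and so
$\|y\|\geqslant ch^{n/2+1/4}$. Lemma~\ref{lm2}(b) gives
\[
\Big|\mu_\g(\e)-\sum_{j\leqslant N_h}a_j\e^j\Big|\leqslant C\E^{-c/h}.
\]
For arbitrary $N$ we have $\E^{-c/h}\leqslant N!(h/c)^N$. By \eqref{gev} and
Stirling's formula, the terms of the series with indices between $N$ and $N_h$
contribute at most $C^{N+1}N!h^N$. This proves \eqref{gevas}.
\end{proof}

Applied to the original problem, the lemma shows that the $a_j$ just constructed
are the coefficients in \eqref{series}.

Next we choose the contours. If both ends are corners, let $J:=\R$. Otherwise fix
$0<T<T_1<2\ell$ and choose compact intervals
$I\subset I'\subset J\subset(2s_0,2s_1)$, each in the interior of the next. We
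require that the interior of $I$ contain $0$ and every finite $s_i$, and that
\begin{equation}\label{ends}
2\vp>T_1\quad\text{at both end-points of }I.
\end{equation}
This is possible because $\vp\to\ell_i$ at $2s_i$. We also fix smooth cut-off
functions $\chi(s)$ and $\chi_1(s)$. The first equals one on $I$ and is supported in
$I'$. The second equals one near $I'$ and is supported in the interior of $J$.

In both cases there is a real function $g$ on $J$ such that
\[
g(0)=0,\qquad 1\leqslant g'\leqslant C,\qquad \tfrac12\leqslant g'+gV'/V\leqslant C.
\]
For compact $J$ take $g=L^{-1}\sinh L\s$, with $L\geqslant1$ so large that
$\operatorname{sgn}(\s)V'/V\geqslant-L/2$, and use $|g|\leqslant g'/L$. For $J=\R$,
Lemma~\ref{lm1}(d) gives $\s_*\geqslant1$ such that $|\s V'/V|\leqslant1/2$ for
$|\s|\geqslant\s_*$. We then use the same $g$ on $[-\s_*,\s_*]$ and continue it
along its tangent lines.

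Let $\g_\pm(\s):=\s\pm\iu\tau g(\s)$, where $\tau>0$ is small and fixed. Uniformly on
$J$,
\[
\arg\g_+'=\tau g'+\Odr(\tau^2),\qquad
\arg\big(\g_+'V(\g_+)\big)=\tau(g'+gV'/V)+\Odr(\tau^2).
\]
Both arguments lie in $[\tau/4,C\tau]$. Hence $\g_\pm$ is admissible for
\begin{equation}\label{sect}
-\pi/4\leqslant\pm\alpha\leqslant\pi/2+\tau/8.
\end{equation}
The functions $\mu_\pm:=\mu_{\g_\pm}$ are therefore holomorphic, and satisfy
\eqref{gevas}, in sectors which extend past the imaginary axis.

To compare them on the positive axis we need a decay estimate. For compact $J$ let
$\mu_J=a_0+\e\nu_J$ be the eigenvalue for the real contour $\g(\s)=\s$. Let $\Phi$ be
the continuous function which equals $\vp$ on $I'$ and is constant on each
component of $J\setminus I'$.

\begin{lemma}\label{lm5}
Let $\e>0$ be small, and let a real function $z\in H_0^1(J\times(0,1))$ satisfy
$A(\nu_J)z=r\in L_2$ on the real contour. Then, with a fixed number $N_0$,
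\[
\|\E^{\Phi/\e}z\|+\|\E^{\Phi/\e}\nabla z\|\leqslant
C\e^{-N_0}\big(\|z\|+\|\E^{\Phi/\e}r\|\big).
\]
\end{lemma}

\begin{proof}
Let $L\geqslant1$, $\Psi:=\Phi-L\e\log\max\{\Phi/\e,L\}$ and
$\tilde z:=\E^{\Psi/\e}z$. Testing the equation with $\e\E^{2\Psi/\e}z$ gives
\[
\e^2\|D\tilde z\|^2+\big(\|\tilde z_\eta\|^2-\pi^2\|\tilde z\|^2\big)
+\int\big(V-\Psi'^2-C_0\e\big)\tilde z^2\leqslant\e\|\E^{\Psi/\e}r\|\,\|\tilde z\|,
\]
where $C_0$ does not depend on $L$. We have $V-\Psi'^2\geqslant0$ everywhere. On the
part of $I'$ where $\Phi>L\e$ we have $V-\Psi'^2\geqslant L\e V/\vp\geqslant cL\e$,
and outside $I'$ we have $V-\Psi'^2=V\geqslant c$. Where $\Phi\leqslant L\e$, the
weight $\E^{\Psi/\e}$ is bounded. Choosing $cL\geqslant C_0+1$, we get
\[
\e\|D\tilde z\|+\|\tilde z_\eta\|+\|\tilde z\|\leqslant
C\big(\|z\|+\|\E^{\Psi/\e}r\|\big).
\]
It remains to note that
$c\e^L\E^{\Phi/\e}\leqslant\E^{\Psi/\e}\leqslant\E^{\Phi/\e}$.
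\end{proof}

Let $v$ be a real eigenfunction associated with $\mu_J$. Lemma~\ref{lm5} and
\eqref{ends} give
\begin{equation}\label{decay}
\|v\|_{H^1(\supp\chi'\times(0,1))}\leqslant C\E^{-T_1/(2\e)}\|v\|.
\end{equation}
If $U\in H^1(J\times(0,1))$ vanishes for $\eta=0,1$, then $A(\nu_J)[v,\chi U]=0$, and
hence
\begin{equation}\label{comm}
A(\nu_J)[\chi v,U]=\e\int\chi'(v\,DU-U\,Dv),\qquad
A(\nu_J)[\chi v,\chi v]=\e\int\chi'^2v^2.
\end{equation}

\begin{lemma}\label{lm6}
Let $\e>0$ be small. If both ends are corners, then
$\mu_\pm(\e)=\e^2\lambda_m(\e)$. Otherwise
$\mu_\pm(\e)=\mu_J(\e)+\Odr(\E^{-T_1/\e})$.
\end{lemma}

\begin{proof}
In the first case the contours $\s+tg(\s)$, $t\in\mathbb C$, $|t|\leqslant\tau$, are
admissible for $\alpha=0$, and the eigenvalue is holomorphic in $t$. For real $t$ the
contour is a reparametrization of $\R$, so the eigenvalue is $\e^2\lambda_m(\e)$. It
therefore has this value also at $t=\pm\iu\tau$.

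In the second case consider the smooth contours $\s\pm\iu\tau(1-t\chi_1)g$,
$0\leqslant t\leqslant1$. For small $\tau$ they are admissible for $\alpha=0$, and
their end-points do not depend on $t$. Neither does the eigenvalue. Indeed, near any
such contour $\g$ it is a holomorphic function on $C^1(J)$, and it is invariant under
reparametrization. Its differential thus vanishes on $k\g'$ for each real smooth $k$
which is zero at the end-points. Being complex linear, the differential vanishes on
all smooth complex functions which are zero at the end-points.

For $t=1$ the contour is real on $I'$. We apply Lemma~\ref{lm2}(b) to it, with
$y=\chi v$ and $\nu=\nu_J$. By \eqref{decay} and \eqref{comm} we may take
$\delta=C\E^{-T_1/(2\e)}$, and both terms on the right in the first formula of
\eqref{ray} are $\Odr(\E^{-T_1/\e})$.
\end{proof}

We are now in a position to sum the series. By \eqref{gev}, $B$ converges in a disk
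$|\zeta|\leqslant\zeta_0$. Let $\vartheta:=\pi/2+\tau/16$. For $|z|\geqslant R_0$,
with $R_0$ large, put
\[
\mathcal F(z):=
\begin{cases}
\mu_\pm(1/z)-a_0,&0<\mp\arg z<\vartheta,\\[1mm]
\displaystyle\int_0^{-\zeta_0}\E^{-\zeta z}B(\zeta)\di\zeta,
&\vartheta<\arg z<2\pi-\vartheta.
\end{cases}
\]
Each of the three pieces is holomorphic across the rays which bound its sector.
Each has the expansion $\sum_{j\geqslant1}a_jz^{-j}$ with the bounds \eqref{gevas}.
For the third piece this follows by inserting the Taylor formula for $B$, since
$\RE z\leqslant-c|z|$ in its sector. Taking $N$ proportional to $|z|$, we see that
the jumps of $\mathcal F$ across the rays $\arg z=\pm\vartheta$ are
$\Odr(\E^{-c|z|})$. By Lemma~\ref{lm6}, the jump across the positive axis is zero
for two corners and $\Odr(\E^{-T_1z})$ otherwise.

Since $\mathcal F$ vanishes at infinity, Cauchy's formula gives, off the rays,
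\[
\mathcal F(z)=\int\frac{\mathrm d\mathfrak m(z')}{z-z'},\qquad |z|>R_0.
\]
The complex measure $\mathfrak m$ is carried by the circle $|z'|=R_0$ and the three
rays, and on the rays its density is a constant multiple of the jump. Expanding as
$z\to-\infty$ gives $a_{j+1}=\int z'^j\di\mathfrak m(z')$. Hence, for small $\zeta$,
\begin{equation}\label{Brep}
B(\zeta)=\int\E^{\zeta z'}\di\mathfrak m(z').
\end{equation}
The rays $\arg z'=\pm\vartheta$ lie in the left half-plane. So the integral converges
and is holomorphic for $|\IM\zeta|<c$, $-c<\RE\zeta<T_1$. As $T_1<2\ell$ is
arbitrary, $B$ extends along $[0,2\ell)$. For two corners there is no upper
restriction on $\RE\zeta$, and $|B(\zeta)|\leqslant C\E^{R_0|\zeta|}$ in the
half-strip.

It follows from \eqref{Brep} that
\begin{equation}\label{rem}
\mathcal F(z)-\int_0^T\E^{-\zeta z}B(\zeta)\di\zeta
=\E^{-Tz}\int\frac{\E^{Tz'}}{z-z'}\di\mathfrak m(z').
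\end{equation}
For two corners this holds for all $T>0$. Taking $z=1/\e>R_0$ and letting
$T\to\infty$, we arrive at \eqref{exact}. Theorem~\ref{th1} is proved.

\begin{proof}[Proof of Corollary~\ref{cor1}]
For small $d$ the map $\zeta=-d\log(1-t)$ sends the unit disk into the half-strip of
Theorem~\ref{th1}. By the generating function of the Stirling numbers,
\[
B(-d\log(1-t))=\sum_{j=0}^\infty B_jt^j,\qquad
j!\,B_j=\sum_{k=0}^jc(j,k)d^ka_{k+1}.
\]
The left hand side is $\Odr(|1-t|^{-R_0d})$, so the $B_j$ are bounded if $R_0d<1$.
Moreover,
\[
\int_0^\infty\E^{-\zeta/\e}\big(1-\E^{-\zeta/d}\big)^j\di\zeta
=\frac{j!\,\e^{j+1}}{(d+\e)\cdots(d+j\e)},
\]
which is $\Odr(j^{-d/\e})$ as $j\to\infty$. For $\e<d$ we may therefore integrate
term by term in \eqref{exact}.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{sec4}

We keep the notation of the previous section, with $\ell<T<T_1<2\ell$. Let us show
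first that the truncated Laplace integral represents the eigenvalue of the unfolded
problem on $J$, namely,
\begin{equation}\label{muJ}
\mu_J(\e)=a_0+\int_0^T\E^{-\zeta/\e}B(\zeta)\di\zeta+\Odr(\E^{-T/\e}).
\end{equation}
We use \eqref{rem} at $z=\e^{-1}-\iu\E^{-T/\e}$. On the positive axis the density of
$\E^{Tz'}\mathrm d\mathfrak m$ is $\Odr(\E^{-(T_1-T)z'})$, and the integral of
$|z-z'|^{-1}$ over $|z'-\e^{-1}|<1$ is $\Odr(\e^{-1})$. So the integral on the right
of \eqref{rem} is bounded. Both terms on the left have bounded derivatives near the
positive axis, $\mathcal F$ being continued there as $\mu_+(1/z)-a_0$. We may thus
replace $z$ by $\e^{-1}$ at the cost of $\Odr(\E^{-T/\e})$. Now \eqref{muJ} follows
from Lemma~\ref{lm6}.

It remains to compute $\e^2\lambda_m-\mu_J$. In what follows $i$ runs over the round
ends. By Lemma~\ref{lm1}(b), the function $v_i:=v\circ\iota_i$ solves the same
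equation as $v$, and $Dv_i=-(Dv)\circ\iota_i$. By Green's formula, the flux
\[
\mathcal J_i:=\operatorname{sgn}(s_i)\int_0^1(v\,Dv_i-v_i\,Dv)\di\eta
\]
is independent of $s$ on the interval where both $v$ and $v_i$ are defined.

\begin{lemma}\label{lm7}
We have
\[
\e^2\lambda_m(\e)-\mu_J(\e)=
-\frac{\e^2\sum_i\mathcal J_i}{\int_{J\times(0,1)}Qv^2}
\big(1+\Odr(\E^{-c/\e})\big)+\Odr(\E^{-T_1/\e}).
\]
\end{lemma}

\begin{proof}
Let $\|v\|=1$, extend $\chi v$ by zero, and put
\[
U:=\chi v+\sum_i(\chi v)\circ\iota_i.
\]
Since $J$ is a compact subset of $(2s_0,2s_1)$, for small $\e$ the term with $i=1$ is
supported in $s>0$ and the term with $i=0$ in $s<0$. Hence the restriction of $U$ to
$\Sigma$ belongs to $\V_\Om$.

Any $U'\in\V_\Om$ extends to $J\times(0,1)$ by the reflections $\iota_i$, and for
$U'=U$ the extension is again given by the above formula. Let $A_\Om$ be the form of
the original problem, and $A$ the form on the real contour $J$. Changing variables
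by $\iota_i$ in the reflected terms and using \eqref{comm}, we obtain
\begin{equation}\label{unf}
A_\Om(\nu_J)[U,U']=A(\nu_J)[\chi v,U']=\e\int\chi'(v\,DU'-U'\,Dv).
\end{equation}
By \eqref{decay}, $\|A_\Om(\nu_J)U\|_*\leqslant C\E^{-T_1/(2\e)}$. By
Lemma~\ref{lm5}, $v$ is exponentially small outside $\Sigma$. So
$\|U\|_{L_2(\Sigma)}\to1$ and
$\int_\Sigma QU^2=\int_{J\times(0,1)}Qv^2+\Odr(\E^{-c/\e})$.

Now take $U'=U$ in \eqref{unf}. The term $\chi v$ contributes
$\e\int\chi'^2v^2=\Odr(\E^{-T_1/\e})$. On the part of $\supp\chi'$ lying beyond $s_i$
we have $(\chi v)\circ\iota_i=v_i$, because $\iota_i$ maps this part into $I$. On the
other part $(\chi v)\circ\iota_i=0$. The integral of $\chi'$ over the first part is
$-\operatorname{sgn}s_i$. Consequently,
\[
A_\Om(\nu_J)[U,U]=-\e\sum_i\mathcal J_i+\Odr(\E^{-T_1/\e}).
\]
The lemma follows from \eqref{ray}, applied to the original problem with $y=U$.
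\end{proof}

To evaluate this expression we need the asymptotics of $v$ near $s_i$. Fix a large
$N$, and let $F^N$, $\nu^N$ be the partial sums from the proof of Lemma~\ref{lm4}.
Put $y:=\chi_1\E^{-\vp/\e}F^N$. We have $\nu^N-\nu_J=\Odr(\e^N)$ by
Lemma~\ref{lm4}, and $\vp-\Phi\geqslant c$ on $\supp\chi_1'$. Hence $A(\nu_J)y=r$,
where $\|\E^{\Phi/\e}r\|=\Odr(\e^N)$. By Lemma~\ref{lm2}(b) we can normalize $v$ so
that $\|y-v\|=\Odr(\e^N)$. Lemma~\ref{lm5}, applied to $y-v$, now gives
\begin{equation}\label{vwkb}
\big\|\E^{\vp/\e}v-F^N\big\|_{H^1(I'\times(0,1))}=\Odr(\e^{N-N_0-1}).
\end{equation}

In the next two formulas the dots denote higher integer powers of $\e$, up to a
remainder whose order tends to infinity with $N$. Laplace's method, the description
of the lowest terms of $F$ in Lemma~\ref{lm3}, and \eqref{herm} give
\begin{equation}\label{mass}
\int_{J\times(0,1)}Qv^2=\e^{n+1/2}
\Big(H_0^2\,n!\,(2\kappa)^{-n}\sqrt{\pi/\kappa}+\cdots\Big).
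\end{equation}
We compute $\mathcal J_i$ by averaging over $s$ in a small interval around $s_i$ and
substituting \eqref{vwkb}. By \eqref{phi}, the exponent $\vp(s)+\vp(2s_i(\e)-s)$ is an
analytic function of the form $\ell_i+\Odr(\e^2)$. Hence
$\e\E^{\ell_i/\e}\mathcal J_i$ has an expansion in powers of $\e$. Its leading
coefficient is the average of $2|\vp'(s)|f_0(s)f_0(2s_i-s)$. This holds for every
small interval, and so
\begin{equation}\label{flux}
\mathcal J_i=\e^{-1}\E^{-\ell_i/\e}\Big(2|\vp'(s_i)|f_0^2(s_i)+\cdots\Big).
\end{equation}

By \eqref{transp}, on $(s_0,s_1)\setminus\{0\}$ we have
\[
\mathrm d\log\big(|\vp'|f_0^2\big)=\frac{a_1Q_0}{\vp'}\di s
=\operatorname{sgn}(s)\,(2n+1)\,\frac{\theta\di x}{p(x)}.
\]
As $s\to0$, we also have $|\vp'|f_0^2\sim\kappa|s|^{2n+1}$ and $|s|\sim|x-\xx|/H_0$.
Integrating up to the end and recalling the definition of $K_i$, we find
\[
|\vp'(s_i)|f_0^2(s_i)=\kappa\,(K_i/H_0)^{2n+1}.
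\]

We substitute \eqref{mass} and \eqref{flux} into Lemma~\ref{lm7}. An end with
$\ell_i>\ell$ contributes only to the remainder, and so do the terms
$\Odr(\E^{-T_1/\e})$. Since $\kappa=\theta H_0^2$, the result is
\[
\e^2\lambda_m(\e)-\mu_J(\e)=-\e^{1/2-n}\E^{-\ell/\e}
\Bigg(\frac{2^{n+1}\theta^{n+3/2}}{\sqrt\pi\,n!}
\sum_{i:\ \ell_i=\ell}K_i^{2n+1}+\cdots\Bigg).
\]
Together with \eqref{muJ} and $n=m-1$, this gives \eqref{tail} and \eqref{b0}. The
$b_j$ do not depend on $T$, because changing $T$ within $(\ell,2\ell)$ affects only
the remainder. Theorem~\ref{th2} is proved.

\section{Examples}\label{sec5}

We close with one example for each combination of ends. The first two domains are
among those considered in~\cite{BF}.

\begin{examp}[Ellipse]
Let $H=2h_\pm=2(x-x^2)^{1/2}$. Both ends are round, $H_0=1$ and $\theta=2\pi$. With
$x=(1+\sin t)/2$ we have $p=\pi|\tan t|$, which gives $\ell_0=\ell_1=\pi$ and
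$K_0=K_1=\E^{-1}$. The tail of $\lambda_m$ is
\[
-\frac{2^{2m+3/2}\pi^m\E^{1-2m}}{(m-1)!}\,\e^{-m-1/2}\E^{-\pi/\e}\big(1+\Odr(\e)\big),
\]
and for $m=1$ this is \eqref{ellipse}. As a check, the leading term equals $-2$ times
that of the Mathieu splitting \cite[(28.8.2)]{DLMF} of order $m-1$, taken at
$\sqrt q=\pi/(4\e)+(2m-1)/4$. This is what a formal separation of variables predicts.
\end{examp}

\begin{examp}[Lemniscate]
The right lobe of $(x^2+y^2)^2=x^2-y^2$ has a corner at $x=0$ and a round end at
$x=1$. In terms of $t=x^2+y^2$ we have $x^2=t(1+t)/2$ and $H^2=2t(1-t)$. The
integrals are elementary, and
\[
\theta=2\sqrt3\,\pi,\qquad
\ell=\sqrt3\,\pi-\frac\pi2\log(2+\sqrt3)\approx3.373,\qquad
K_1=\sqrt{3/2}\,\E^{-3/2}.
\]
Only the round end contributes, and the tail of $\lambda_1$ is
\[
-4\cdot3^{5/4}\,\pi\,\E^{-3/2}\,\e^{-3/2}\E^{-\ell/\e}\big(1+\Odr(\e)\big).
\]
\end{examp}

\begin{examp}[Lens]
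Let $H=2h_\pm=4x(1-x)$, so that both ends are corners. For $m=1$ the formulas
of~\cite{BF} give
\[
B(\zeta)=2\sqrt2\,\pi+\frac92\,\zeta
+\Big(\frac{83}{16\sqrt2\,\pi}+\frac{\sqrt2\,\pi}{3}\Big)\zeta^2+\cdots,
\]
and for all small $\e$ we have the identity
\[
\lambda_1(\e)=\frac{\pi^2}{\e^2}+\frac1{\e^2}\int_0^\infty\E^{-\zeta/\e}B(\zeta)\di\zeta.
\]
Formula \eqref{exact} applies in the same way to any polynomials $h_\pm$ whose sum is
positive in $(0,1)$, has simple zeros at $0$ and $1$, and has a unique non-degenerate
global maximum.
\end{examp}

\end{document}
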